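\documentclass[11pt]{amsart}
\usepackage[text={420pt,650pt},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dk}{\mathsf{d_K}}
\newcommand{\dl}{\mathsf{d_L}}
\newcommand{\TW}{\mathsf{TW}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\tU}{\widetilde{U}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

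\title[A Short Proof of Quantitative Edge Universality]{A Short Proof of Quantitative Edge Universality for Sample Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the rescaled largest eigenvalue of a real sample covariance matrix $X^*X$ is within Kolmogorov distance $N^{-1/3+\ep}$ of the Tracy-Widom law. This contains Wang's rate $N^{-2/9+\ep}$, and it is the rate that Schnelli and Xu obtained on half-lines. The comparison with Gaussian entries is a Lindeberg replacement applied to a high trace power. Third moments are removed by the invariance of $X^*X$ under a sign change of one row of $X$. No Dyson Brownian motion, Green function comparison or iterated cumulant expansion is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main results}
The Tracy-Widom limit for the largest eigenvalue of a real sample covariance matrix was proved for Gaussian entries in \cite{Johnstone}, and for more general entries in \cite{Soshnikov,Peche,PY}. Rates in the Gaussian case are due to El Karoui \cite{ElKaroui} (complex) and Ma \cite{Ma} (real). For general entries the first rate, $N^{-2/9+\ep}$, was found by Wang \cite{Wang}, who combined Bourgade's analysis of Dyson Brownian motion \cite{Bourgade} with a Green function comparison. Schnelli and Xu \cite{SX} reached the exponent $1/3$ on every fixed half-line, by means of cumulant expansions iterated to arbitrary order and asymptotics of the Wishart correlation kernel. Here we obtain the exponent $1/3$ on the whole line from a fourth order Taylor expansion.

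Let $X=(x_{ij})$ be an $M\times N$ matrix with independent real entries such that
\begin{equation}\label{e.moments}
x_{ij}=M^{-1/2}q_{ij},\qquad \E q_{ij}=0,\qquad \E q_{ij}^2=1,\qquad \E|q_{ij}|^p\leq c_p\quad(p\geq3),
\end{equation}
for a fixed sequence $\bc=(c_p)$. We assume $N\leq M\leq C_0N$ for a constant $C_0$, and put $\xi=N/M$. Let $\lambda_N=\lambda_N(X)$ be the largest eigenvalue of $X^*X$, and set
$$\hl(X):=\sigma^{-1}N^{2/3}(\lambda_N-\lambda_+),\qquad \lambda_+:=(1+\sqrt\xi)^2,\qquad \sigma:=\sqrt\xi\,(1+\sqrt\xi)^{4/3}.$$
We write $\TW$ for the GOE Tracy-Widom law and $\dk(Y,Z):=\sup_{s\in\R}|\P(Y\leq s)-\P(Z\leq s)|$.

\begin{theorem}\label{t.main}
For every $\ep>0$ and all $N\geq N_0(\ep,\bc,C_0)$,
$$\dk\big(\hl(X),\TW\big)\leq N^{-\frac13+\ep}.$$
\end{theorem}

This implies \cite[Theorem 1.1]{Wang}, where the entries have sub-exponential tails, $\lim\xi\in(0,1)$ or $\xi\equiv1$, and the factor $\sigma$ is absorbed into $\TW$.

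The proof has three steps.
\begin{enumerate}
\item[(i)] We approximate $\one\{\lambda_N\leq E\}$ by a smooth function $f$ of $\tr(X^*X/E)^n$, with $n$ slightly smaller than $N$. The derivatives of $f$ in the entries have size $n/N$, and they vanish unless $\lambda_N$ is within about $1/n$ of $E$.
\item[(ii)] We replace the entries by Gaussians one at a time. Since $f$ is even in each row, the third order term has mean zero when that row is Gaussian. A second replacement inside the row shows that this term costs no more than the fourth order one.
\item[(iii)] The probability that $\lambda_N$ is close to $E$ is controlled by the Kolmogorov distance itself. This gives an inequality for the distance which improves under iteration.
\end{enumerate}

The ingredients have precedents. For the Lindeberg method in random matrix theory see \cite{Chatterjee,TaoVu}. Trace powers of order $N^{2/3}$ are evaluated combinatorially in \cite{Soshnikov,Peche}, whereas we only differentiate ours; it plays the role of the smooth maximum in \cite{CCK}. The improved normal approximation for even test functions is known from Stein's method \cite{GPR,Gaunt}. Step (iii) follows Bolthausen's inductive proof of the Berry-Esseen theorem \cite{Bolthausen}, and related self-improving comparisons at the edge appear in \cite{EX,SX2}. What is new is their combination, in particular the use of the row symmetry in place of the expansions of \cite{SX}.

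\begin{remark}
Every proof of this kind needs a rate for Gaussian entries. In \cite{Wang,SX} it is taken from \cite[Theorem 1]{Ma}, which holds for $s\geq s_0$ with an unspecified constant $C(s_0)$. The Kolmogorov distance involves all $s\in\R$, so we prove the Gaussian estimate instead of quoting it. This is the only purpose of Section \ref{s.wishart}.
\end{remark}

Section \ref{s.prelim} states the known results that we use. Step (i) is in Section \ref{s.smooth}, and steps (ii) and (iii) are in Section \ref{s.rate}. Section \ref{s.wishart} treats the Wishart ensemble and does not depend on these two sections.

\subsection{Notations}
Let $\cX(\bc)$ be the class of $M\times N$ random matrices with independent entries satisfying \eqref{e.moments}. Let $W$ be the matrix with standard Gaussian $q_{ij}$. Enlarging $\bc$, we always assume $W\in\cX(\bc)$. An event holds \emph{with high probability} if, for each $D>0$, its probability is at least $1-N^{-D}$ for large $N$. We write $Y\prec Z$ if, for each $\ep>0$, $|Y|\leq N^\ep Z$ with high probability. All such statements, and the constants $c,C>0$, are uniform in $M$ and over $\cX(\bc)$. We write $Y\asymp Z$ if $cZ\leq Y\leq CZ$. Finally, $\partial_{ij}=\partial/\partial x_{ij}$, and $\partial^k$ denotes any product of $k$ such derivatives.

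\section{Preliminaries}\label{s.prelim}

\subsection{Rigidity and delocalization}
Let $s_1\geq\dots\geq s_N$ be the singular values of $X$, so that $\lambda_N=s_1^2$. Let $\mathbf u_k\in\R^M$ and $\mathbf v_k\in\R^N$ be corresponding orthonormal singular vectors. Let $\gamma_k$ be the point to the right of which the Marchenko-Pastur law with ratio $\xi$ has mass $k/N$. We use two standard consequences of the local Marchenko-Pastur law \cite[Theorems 2.8 and 2.10, Remark 2.11]{BEKYY}: uniformly in $k\leq N/2$,
\begin{equation}\label{e.input}
|s_k^2-\gamma_k|\prec N^{-2/3}k^{-1/3},\qquad \|\mathbf u_k\|_\infty^2+\|\mathbf v_k\|_\infty^2\prec N^{-1}.
\end{equation}
They require no separation of $\xi$ from $1$. Since $\lambda_+-\gamma_k\asymp(k/N)^{2/3}$ for $k\leq N/2$, the first bound gives
\begin{equation}\label{e.edge}
|\lambda_N-\lambda_+|\prec N^{-2/3}.
\end{equation}
It also shows that for each $\ep>0$, with high probability,
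\begin{equation}\label{e.gap}
s_k\leq s_1\exp\big(-c(k/N)^{2/3}\big)\qquad\text{for all }N^\ep\leq k\leq N.
\end{equation}
(For $k>N/2$ use monotonicity in $k$.)

\subsection{The Wishart ensemble}
The law $\TW$ has a bounded density \cite{TW}. If $N\to\infty$ with $M/N\geq1$ fixed, then $\hl(W)$ converges to $\TW$ in distribution (\cite[Theorem 1.1]{Johnstone}; see also \cite[Theorem 1.4]{RRV}). In Section \ref{s.wishart} we make this quantitative.

\begin{proposition}\label{p.wishart}
For every $\ep>0$ and large $N$, we have $\dk(\hl(W),\TW)\leq N^{-1/3+\ep}$.
\end{proposition}

\section{Smoothing the Largest Eigenvalue by a Trace Power}\label{s.smooth}

\subsection{Entries of high powers}
For $X\neq0$ and integers $t\geq0$ put
$$A:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad p(t):=s_1^{-t}\max_{a,b}|(A^t)_{ab}|.$$
Since $\|A\|=s_1$, we always have $p(t)\leq1$.

\begin{lemma}\label{l.powers}
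Uniformly in $0\leq t\leq2N$, we have $p(t)\prec N^{-1}+(1+t)^{-3/2}$.
\end{lemma}

\begin{proof}
Let $t\geq1$. A nonzero entry of $A^t$ has the form $\sum_ks_k^t\,\mathbf w_k(a)\mathbf w_k'(b)$, where each of $\mathbf w,\mathbf w'$ is $\mathbf u$ or $\mathbf v$. By \eqref{e.gap}, Cauchy-Schwarz and orthonormality, the terms with $k>N/2$ contribute at most $s_1^te^{-ct}$. For the other terms we use \eqref{e.input} and \eqref{e.gap}. Thus, with high probability,
$$p(t)\leq N^{-1+\ep}\Big(N^\ep+\sum_{k\geq1}e^{-ct(k/N)^{2/3}}\Big)+e^{-ct}\leq CN^{2\ep}\big(N^{-1}+t^{-3/2}\big).\qedhere$$
\end{proof}

\subsection{The test function}
Fix a smooth $F:\R\to[0,1]$ with $F=1$ on $(-\infty,1]$ and $F=0$ on $[2,\infty)$. For an integer $n\in[N^{2/3},N]$ and $E\in[1/2,6]$ define
$$S:=\tr(X^*X/E)^n,\qquad f_E(X):=F(S),\qquad \ell:=\frac{6\log N}{n}.$$
We have $(\lambda_N/E)^n\leq S\leq N(\lambda_N/E)^n$. Hence $S<1$ if $\lambda_N<E-\ell$, and $S>2$ if $\lambda_N>E+\ell$. In particular,
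\begin{equation}\label{e.sandwich}
\one\{\lambda_N\leq E-\ell\}\leq f_E(X)\leq\one\{\lambda_N\leq E+\ell\}.
\end{equation}

\begin{proposition}\label{p.derivative}
For $1\leq k\leq6$ we have $\|\partial^kf_E\|_\infty\leq CN^6$. For every $\ep>0$ and large $N$, uniformly in $n$, $E$ and $X\in\cX(\bc)$,
$$\E|\partial^kf_E(X)|\leq N^\ep\,\frac nN\,\P\big(|\lambda_N-E|\leq\ell\big)+\frac1N.$$
\end{proposition}

\begin{proof}
The derivatives of $f_E$ vanish outside $\Omega:=\{1\leq S\leq2\}$. On $\Omega$ we have $|\lambda_N-E|\leq\ell$, hence $s_1\geq1/2$, and also $s_1^{2n}\leq2E^n$.

Write $S=\frac12E^{-n}\tr A^{2n}$. Let $V_1,\dots,V_k$ be the derivatives of $A$ in the $k$ chosen entries. By cyclicity of the trace and the product rule,
$$\partial^k\tr A^{2n}=2n\sum_{\pi}\ \sum_{t_1+\dots+t_k=2n-k}\tr\big(V_1A^{t_1}V_{\pi(2)}A^{t_2}\cdots V_{\pi(k)}A^{t_k}\big),$$
where $\pi$ runs over the permutations of $\{2,\dots,k\}$. Each $V_j$ has two nonzero entries, both equal to $1$. So each trace is a sum of $2^k$ products of entries of $A^{t_1},\dots,A^{t_k}$, and on $\Omega$,
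$$|\partial^kS|\leq Cn\sum_{t_1+\dots+t_k=2n-k}p(t_1)\cdots p(t_k).$$
The bound $p\leq1$ gives $|\partial^kS|\leq CN^k$ on $\Omega$, and the first claim follows by the chain rule.

In each term some $t_j$ is at least $n/6$. Since $n\geq N^{2/3}$, Lemma \ref{l.powers} gives $p(t_j)\prec N^{-1}$. We sum freely over the other $k-1$ indices, using $\sum_{t\leq2n}p(t)\prec1$. This yields $\one_\Omega|\partial^kS|\prec n/N$. As $n/N\leq1$, the chain rule shows that, with high probability,
$$|\partial^kf_E(X)|\leq N^\ep\,\frac nN\,\one\{|\lambda_N-E|\leq\ell\}.$$
By the first claim, the exceptional event contributes at most $1/N$ to the expectation.
\end{proof}

\section{Rate of Convergence to the Tracy-Widom Law}\label{s.rate}

\subsection{Comparison for even functions}
Call a random variable \emph{standardized} if it has mean $0$ and variance $1$. We first write Taylor remainders as expectations over a standardized variable. This will allow us to apply Proposition \ref{p.derivative} to them directly.

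\begin{lemma}\label{l.taylor}
Given $\bc$, there is a standardized variable $w$, with all moments finite, such that the following holds. Let $q$ be standardized with $\E|q|^p\leq c_p$ for all $p \geq 3$, and let $g$ be standard Gaussian. Then for every smooth $\psi$ whose first four derivatives are bounded,
\begin{align}
|\E\psi(q)-\E\psi(g)|&\leq C\,\E|\psi'''(w)|,\label{e.third}\\
\big|\E\psi(q)-\E\psi(g)-\tfrac16\E q^3\,\E\psi'''(g)\big|&\leq C\,\E|\psi''''(w)|.\label{e.fourth}
\end{align}
\end{lemma}

\begin{proof}
Let $T(t):=\sup_q\E[(1+|q|)^3\one\{|q|\geq|t|\}]$, the supremum being over all $q$ as in the statement, which include $g$. The function $T$ is even and decays faster than any power. Choose $c>0$ with $c\int(1+t^2)T(t)\,dt\leq1/2$. Let the law of $w$ be $cT(t)\,dt$ plus two symmetric atoms, chosen so that the total mass and the variance equal $1$.

For $1\leq r\leq4$, the difference between $\psi(q)$ and its Taylor polynomial of degree $r-1$ at $0$ is at most $|q|^{r-1}\int_{|t|\leq|q|}|\psi^{(r)}(t)|\,dt$ in absolute value. The expectation of this bound is at most
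$$\int|\psi^{(r)}(t)|\,T(t)\,dt\leq c^{-1}\E|\psi^{(r)}(w)|.$$
Taking $r=3$ for both $q$ and $g$ proves \eqref{e.third}. Taking $r=4$ proves \eqref{e.fourth} with $\psi'''(0)$ in place of $\E\psi'''(g)$. The case $r=1$, applied to $\psi'''$ and $g$, bounds the difference between these two numbers.
\end{proof}

Define the sequence $\bc'$ by $c_p':=\max(c_p,\E|w|^p)$.

\begin{theorem}[Comparison for even functions]\label{t.compare}
Let $f$ be a smooth function of an $M\times N$ matrix whose derivatives up to order six are bounded. Suppose that $f$ is unchanged when any one row is multiplied by $-1$. Then for $X\in\cX(\bc)$,
$$|\E f(X)-\E f(W)|\leq C\,\Gamma,\qquad \Gamma:=\sup_{Y\in\cX(\bc')}\ \max_{i,j,l}\ \E\Big[|\partial_{ij}^4f(Y)|+|\partial_{il}^3\partial_{ij}^3f(Y)|\Big].$$
\end{theorem}

\begin{proof}
Replace the entries of $X$ by independent Gaussians one at a time. Apply \eqref{e.fourth} to the entry $(i,j)$, conditionally on the others. Its replacement changes the expectation of $f$ by
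$$\tfrac16\E q_{ij}^3\;M^{-3/2}\,\E\,\partial_{ij}^3f(Y)+O(M^{-2}\Gamma)$$
in absolute value, where $Y\in\cX(\bc)$ is the matrix obtained after this step.

The function $\partial_{ij}^3f$ is odd in the $i$-th row. Its expectation would therefore vanish if that row of $Y$ were Gaussian. We make the row Gaussian by at most $N$ further replacements. By \eqref{e.third}, each of them changes the expectation of $\partial_{ij}^3f$ by at most $CM^{-3/2}\Gamma$. Hence
$$|\E\,\partial_{ij}^3f(Y)|\leq CNM^{-3/2}\,\Gamma.$$
Each of the $MN$ original steps thus costs at most $C(NM^{-3}+M^{-2})\Gamma\leq CM^{-2}\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}
Fix $0<\ep<1/10$, and set
$$\Delta(\bc):=\sup_{X\in\cX(\bc)}\dk\big(\hl(X),\TW\big),\qquad n:=\lceil N^{1-2\ep}\rceil,\qquad \delta:=N^{-1/3+3\ep}.$$
Then $N^{2/3}\ell\leq\delta$ for large $N$. Let $I$ be an interval of length $2\ell$. Since $\TW$ has a bounded density,
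\begin{equation}\label{e.window}
\sup_{Y\in\cX(\bc')}\P(\lambda_N(Y)\in I)\leq C\delta+2\Delta(\bc'),\qquad \P(\lambda_N(W)\in I)\leq C\delta,
\end{equation}
where the second bound uses Proposition \ref{p.wishart}.

The function $f_E$ depends only on $X^*X$, which does not change when a row of $X$ changes sign. We can therefore combine Theorem \ref{t.compare}, Proposition \ref{p.derivative} for the class $\cX(\bc')$, and \eqref{e.window}. For $X\in\cX(\bc)$ and $E\in[1/2,6]$ this gives
$$|\E f_E(X)-\E f_E(W)|\leq R:=C\delta+CN^{-\ep}\Delta(\bc').$$
For $E\in[1,5]$, it follows from \eqref{e.sandwich} and \eqref{e.window} that
\begin{align*}
\P(\lambda_N(X)\leq E)\leq\E f_{E+\ell}(X)&\leq\P(\lambda_N(W)\leq E+2\ell)+R\\
&\leq\P(\lambda_N(W)\leq E)+C\delta+R.
\end{align*}
The matching lower bound follows in the same way from $f_{E-\ell}$. For $E\notin[1,5]$ the two distribution functions differ by at most $1/N$, by \eqref{e.edge}. Using Proposition \ref{p.wishart} once more, we obtain
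$$\Delta(\bc)\leq C\delta+CN^{-\ep}\Delta(\bc').$$
This holds for every moment sequence $\bc$, with $C$ and the threshold for $N$ depending on $\bc$. Apply it $\lceil1/\ep\rceil$ times, to $\bc,\bc',\bc'',\dots$, and bound the last distance by $1$. The result is $\Delta(\bc)\leq CN^{-1/3+3\ep}$. Since $\ep$ is arbitrary, the theorem follows.\qed

\section{A Uniform Rate for the Wishart Ensemble}\label{s.wishart}

It remains to prove Proposition \ref{p.wishart}. We follow the variational approach of Ram\'irez, Rider and Vir\'ag \cite{RRV} and keep track of the errors. We compare the largest eigenvalue with the ground state energy of the stochastic Airy operator on an interval $[0,L]$. Quantitative couplings with this operator at the level of resolvents are studied in \cite{Kwak}.

\subsection{Stability of the ground state}
Let $L\geq1$, and let $U$ be a bounded measurable function on $[0,L]$. With $\|\cdot\|$ the $L^2$ norm, define
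$$Q_U(\phi):=\int_0^L\big(\phi'^2-2U\phi\phi'\big),\qquad \Lambda(U):=\min\big\{Q_U(\phi):\phi\in H_0^1(0,L),\ \|\phi\|=1\big\}.$$
This is the lowest Dirichlet eigenvalue for the potential $U'$. If $|U|\leq K$ with $K\geq1$, then
\begin{equation}\label{e.coercive}
Q_U(\phi)\geq\tfrac12\|\phi'\|^2-2K^2\|\phi\|^2.
\end{equation}
Comparing with a fixed test function supported in $[0,1]$, we see that $|\Lambda(U)|\leq CK^2$ and that a minimizer satisfies $\|\phi'\|\leq CK$.

\begin{lemma}\label{l.stability}
Let $|U|,|\tU|\leq K$. Suppose that $|\int_0^x(\tU-U)|\leq\delta$ and $|\int_0^x(\tU^2-U^2)|\leq\delta$ for all $x\in[0,L]$, where $\delta\leq1$. Then $|\Lambda(\tU)-\Lambda(U)|\leq CK^2\delta$.
\end{lemma}

\begin{proof}
Let $\phi$ be a minimizer for $U$, and put $Z(x):=\int_0^x(\tU-U)$ and $\psi:=e^Z\phi$. Then $\psi'-\tU\psi=e^Z(\phi'-U\phi)$. Squaring this identity gives
$$Q_{\tU}(\psi)=\int e^{2Z}\big(\phi'^2-2U\phi\phi'\big)-\int\big(\tU^2-U^2\big)\psi^2.$$
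The first integral is $\Lambda(U)+O(K^2\delta)$. After an integration by parts, the second is bounded by $2\delta\|\psi\|\|\psi'\|\leq CK\delta$. Since $\|\psi\|=e^{O(\delta)}$, we get $\Lambda(\tU)\leq\Lambda(U)+CK^2\delta$. Now exchange $U$ and $\tU$.
\end{proof}

\subsection{The tridiagonal model}
Fix a small $\ep>0$ and let $L\in[N^\ep/2,N^\ep]$. From now on, the exponent in $L^C$ is an absolute constant. Put
$$r:=\sqrt M+\sqrt N,\qquad a:=\big(M^{-1/2}+N^{-1/2}\big)^{-1/3}\asymp N^{1/6},\qquad h:=\frac1{2a^2}\asymp N^{-1/3}.$$
Let $\beta_k:=\sqrt M$ for odd $k$ and $\beta_k:=\sqrt N$ for even $k$. Let $J$ be the symmetric tridiagonal $2N\times2N$ matrix with zero diagonal and independent entries
$$J_{k,k+1}=b_k\sim\chi_{d_k},\qquad d_k:=\beta_k^2-\lfloor k/2\rfloor.$$
By Householder bidiagonalization \cite{Silverstein,DE}, the eigenvalues of $J$ are distributed as the singular values of $\sqrt M\,W$ together with their negatives. Define
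\begin{equation}\label{e.zeta}
\mathcal E(v):=\frac1a\langle v,(r-J)v\rangle,\qquad \zeta:=\min_{v\neq0}\frac{\mathcal E(v)}{h\|v\|^2}=2a(r-\|J\|).
\end{equation}
Since $M\lambda_+=r^2$ and $M\sigma N^{-2/3}=r/a$, the variable $\hl(W)$ has the law of $-\zeta+\zeta^2/(4ar)$. By \eqref{e.edge} we have $|\zeta|\prec1$.

\begin{lemma}\label{l.localize}
With high probability, there is a vector $v\neq0$ supported on $\{k:kh\leq3L/4\}$ such that $\mathcal E(v)\leq(\zeta+h)\,h\|v\|^2$.
\end{lemma}

\begin{proof}
We use Agmon's weighted estimate. Let $m:=\lfloor L/(4h)\rfloor$, and let $J'$ be the block of $J$ with indices greater than $2m$. It is the same model with dimensions $(M-m,N-m)$, and
$$\sqrt{M-m}+\sqrt{N-m}\leq r-\frac m{2a^3}=r-\frac{L-o(1)}{4a}.$$
Applying \eqref{e.edge} to both models gives $\|J\|-\|J'\|\geq L/(5a)$ with high probability.

Let $u$ be a unit top eigenvector of $J$. Put $\eta_k:=(e^{(k-2m)h}-1)_+$ and $\eta u:=(\eta_ku_k)_k$, a vector supported on $\{k>2m\}$. The eigenvalue equation gives
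$$\frac L{5a}\|\eta u\|^2\leq\big\langle\eta u,(\|J\|-J)\,\eta u\big\rangle=\sum_kb_k(\eta_{k+1}-\eta_k)^2u_ku_{k+1}\leq\frac Ca\big(1+\|\eta u\|^2\big).$$
In the last step we used $b_k\leq\|J\|\leq Ca^3$ and $(\eta_{k+1}-\eta_k)^2\leq Ch^2(1+\eta_k)(1+\eta_{k+1})$. Hence $\|\eta u\|\leq1$ for large $N$, and the part of $u$ with $kh>3L/4$ has norm at most $2e^{-L/4}$. Deleting it changes the quotient in \eqref{e.zeta} by $O(Ne^{-L/4})$, which is less than $h$.
\end{proof}

\begin{proposition}\label{p.coupling}
Let $B$ be a standard Brownian motion and $U(x):=x^2/2+2B(x)$. There is a coupling of $J$ and $B$ such that $\P(|\zeta-\Lambda(U)|>L^Ch)\leq L^Ch$ for large $N$.
\end{proposition}

\begin{proof}
We set $B=U=0$ on the negative half-line.

\emph{Step 1: the coupling.} By Stirling's formula, $\E(\chi_d-\sqrt d)^2=\frac12+O(1/d)$, and the differential entropy of $\chi_d$ is
$$\log\Gamma(\tfrac d2)+\tfrac12\Big(d-\log2-(d-1)\tfrac{\Gamma'}{\Gamma}(\tfrac d2)\Big)=\tfrac12\log(\pi e)+O(1/d).$$
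So the relative entropy of $\chi_d$ with respect to the density $\pi^{-1/2}e^{-(x-\sqrt d)^2}$ is $O(1/d)$. By Pinsker's inequality, $(b_k)_{k\leq L/h}$ is within total variation distance $C\sqrt{L/(hN)}\leq Lh$ of the corresponding Gaussian vector. Since $a^2h=1/2$, we can couple $J$ and $B$ so that, outside an event of probability $Lh$,
$$b_k=\sqrt{d_k}-a\big(B(kh)-B((k-1)h)\big)\qquad(1\leq k\leq L/h).$$
We discard that event. With high probability, $|B|\leq L$ on $[0,L]$, and $|B(x)-B(x')|\leq L\sqrt h$ whenever $x,x'\leq L$ and $|x-x'|\leq3h$. We assume these bounds, and the conclusion of Lemma \ref{l.localize}, as well as $|\zeta|\leq L$.

Put $b_0:=\beta_0$ and $y_k:=\beta_k-b_k$. For $k\leq L/h$ we have $\beta_k-\sqrt{d_k}=k/(4\beta_k)+O(N^{-1/2})$, and two consecutive values of $1/\beta_k$ have average $1/(2a^3)$. Therefore
\begin{equation}\label{e.sums}
\Big|\frac{b_k}{\beta_k}-1\Big|\leq\frac{CL}{\sqrt N}\leq h,\qquad \frac1a\sum_{j\leq k}y_j=\frac{(kh)^2}4+B(kh)+O(Lh).
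\end{equation}
Define a mesh by $x_0:=0$ and $x_{k+1}:=x_k+a/\beta_k$. Then $x_{k+2}-x_k=2h$ and $kh\leq x_k<(k+1)h$. Define the step function
$$\tU(x):=\frac1a\sum_{k\geq1:\ x_k\leq x}(y_{k-1}+y_k),\qquad 0\leq x\leq L.$$

\emph{Step 2: $\Lambda(\tU)=\Lambda(U)+O(L^Ch)$.} For $x_k\leq x<x_{k+1}$ put
$$G(x):=B((k-1)h)+B(kh)-2B(x).$$
By \eqref{e.sums} and the bounds on $B$, we have $|U|,|\tU|\leq CL^2$ and
$$\tU(x)-U(x)=G(x)+O(Lh),\qquad \tU(x)^2-U(x)^2=2U(x-3h)G(x)+O(L^Ch).$$
By Lemma \ref{l.stability}, it suffices to show that with high probability $I(x):=\int_0^x\theta G$ is $O(L^Ch)$ on $[0,L]$, for $\theta=1$ and for $\theta=U(\cdot-3h)$. This is a statement about $B$ alone.

The variable $G(x)$ is a centered Gaussian with variance $O(h)$, and it depends only on the increments of $B$ in $[x-3h,x]$. Hence $\E[\theta(x)G(x)\theta(x')G(x')]=0$ if $|x-x'|\geq3h$. Also $\E[\theta(x)^2G(x)^2]\leq CL^4h$. It follows that $\E I(x)^2\leq CL^5h^2$. Since $I(x)$ is a Gaussian polynomial of degree at most two, hypercontractivity \cite[Theorem 5.10]{Janson} bounds each of its $L^p$ norms by a constant times its $L^2$ norm. By Markov's inequality, with high probability $|I(x)|\leq L^3h$ at all multiples of $h$ in $[0,L]$. Between these points we use $|\theta G|\leq L^C$.

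\emph{Step 3: $\zeta=\Lambda(\tU)+O(L^Ch)$.} Let $\phi\in H_0^1(0,L)$, extended by zero, and put $v_k:=\phi(x_k)$. As $r=\beta_{k-1}+\beta_k$ and $v_0=0$,
\begin{align*}
\mathcal E(v)&=\frac1a\sum_{k\geq0}b_k(v_{k+1}-v_k)^2+\frac1a\sum_{k\geq1}(y_{k-1}+y_k)v_k^2\\
&=\sum_{k\geq0}\frac{b_k}{\beta_k}\,\frac{(v_{k+1}-v_k)^2}{x_{k+1}-x_k}-2\int_0^L\tU\phi\phi'.
\end{align*}
By Cauchy-Schwarz and \eqref{e.sums}, $\mathcal E(v)\leq Q_{\tU}(\phi)+h\|\phi'\|^2$. If $\phi$ is linear between mesh points, then also $\mathcal E(v)\geq Q_{\tU}(\phi)-h\|\phi'\|^2$. Moreover, $h\|v\|^2$ is the trapezoid sum for $\int\phi^2$ on this mesh, so
$$\big|h\|v\|^2-\|\phi\|^2\big|\leq4h\|\phi\|\|\phi'\|.$$

Taking for $\phi$ a minimizer for $\tU$, which satisfies $\|\phi'\|\leq CL^2$, we get $\zeta\leq\Lambda(\tU)+L^Ch$. Conversely, let $\phi$ be the linear interpolation of the vector in Lemma \ref{l.localize}, scaled so that $\|\phi\|=1$. Then
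$$Q_{\tU}(\phi)-h\|\phi'\|^2\leq(\zeta+h)\,h\|v\|^2\leq\zeta+h+CLh\|\phi'\|.$$
By \eqref{e.coercive} this forces $\|\phi'\|\leq L^C$. Hence $\Lambda(\tU)\leq Q_{\tU}(\phi)\leq\zeta+L^Ch$.
\end{proof}

\subsection{Proof of Proposition \ref{p.wishart}}
Write $\hl_{M,N}$ for $\hl(W)$ in dimensions $(M,N)$, and $\dl$ for the L\'evy distance. Since $\zeta^2/(4ar)\prec N^{-2/3}$, Proposition \ref{p.coupling} gives
$$\dl\big(\hl_{M,N},-\Lambda(U)\big)\leq N^{-1/3+C\ep},$$
with $C$ independent of $\ep$. The law of $\Lambda(U)$ depends only on $L$, and the value $L=N^\ep$ is admissible for both $(M,N)$ and $(2M,2N)$. Thus
$$\dl\big(\hl_{M,N},\hl_{2M,2N}\big)\leq2N^{-1/3+C\ep}$$
for all large $N$, uniformly in $N\leq M\leq C_0N$. We sum this bound along the sequence $(2^jM,2^jN)$, $j\geq0$, along which $\hl$ converges to $\TW$. For small $\ep$ the sum is geometric, so $\dl(\hl_{M,N},\TW)\leq C'N^{-1/3+C\ep}$. Because $\TW$ has a bounded density, the Kolmogorov distance to $\TW$ is at most a constant times the L\'evy distance. As $\ep$ is arbitrary, the proposition follows.\qed

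\begin{thebibliography}{99}
\small

\bibitem{BEKYY} A. Bloemendal, L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19 (2014), no. 33.

\bibitem{Bolthausen} E. Bolthausen. An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984), 379--386.

\bibitem{Bourgade} P. Bourgade. Extreme gaps between eigenvalues of Wigner matrices. \emph{J. Eur. Math. Soc.} 24 (2022), 2823--2873.

\bibitem{Chatterjee} S. Chatterjee. A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34 (2006), 2061--2076.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41 (2013), 2786--2819.

\bibitem{DE} I. Dumitriu and A. Edelman. Matrix models for beta ensembles. \emph{J. Math. Phys.} 43 (2002), 5830--5847.

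\bibitem{ElKaroui} N. El Karoui. A rate of convergence result for the largest eigenvalue of complex white Wishart matrices. \emph{Ann. Probab.} 34 (2006), 2077--2117.

\bibitem{EX} L. Erd\H{o}s and Y. Xu. Small deviation estimates for the largest eigenvalue of Wigner matrices. \emph{Bernoulli} 29 (2023), 1063--1079.

\bibitem{Gaunt} R. E. Gaunt. Stein's method for functions of multivariate normal random variables. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 1484--1513.

\bibitem{GPR} R. E. Gaunt, A. M. Pickett and G. Reinert. Chi-square approximation by Stein's method with application to Pearson's statistic. \emph{Ann. Appl. Probab.} 27 (2017), 720--756.

\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Johnstone} I. M. Johnstone. On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} 29 (2001), 295--327.

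\bibitem{Kwak} H.-G. Kwak. Operator limits of random matrices: Edge universality and sharp approximations. arXiv:2610.35808, 2026.

\bibitem{Ma} Z. Ma. Accuracy of the Tracy-Widom limits for the extreme eigenvalues in white Wishart matrices. \emph{Bernoulli} 18 (2012), 322--359.

\bibitem{Peche} S. P\'ech\'e. Universality results for the largest eigenvalues of some sample covariance matrix ensembles. \emph{Probab. Theory Related Fields} 143 (2009), 481--516.

\bibitem{PY} N. S. Pillai and J. Yin. Universality of covariance matrices. \emph{Ann. Appl. Probab.} 24 (2014), 935--1001.

\bibitem{RRV} J. Ram\'irez, B. Rider and B. Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24 (2011), 919--944.

\bibitem{SX} K. Schnelli and Y. Xu. Convergence rate to the Tracy-Widom laws for the largest eigenvalue of sample covariance matrices. \emph{Ann. Appl. Probab.} 33 (2023), 677--725.

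\bibitem{SX2} K. Schnelli and Y. Xu. Quantitative Tracy-Widom laws for the largest eigenvalue of generalized Wigner matrices. arXiv:2207.00546, 2022.

\bibitem{Silverstein} J. W. Silverstein. The smallest eigenvalue of a large dimensional Wishart matrix. \emph{Ann. Probab.} 13 (1985), 1364--1368.

\bibitem{Soshnikov} A. Soshnikov. A note on universality of the distribution of the largest eigenvalues in certain sample covariance matrices. \emph{J. Stat. Phys.} 108 (2002), 1033--1056.

\bibitem{TaoVu} T. Tao and V. Vu. Random matrices: universality of local eigenvalue statistics up to the edge. \emph{Comm. Math. Phys.} 298 (2010), 549--572.

\bibitem{TW} C. A. Tracy and H. Widom. On orthogonal and symplectic matrix ensembles. \emph{Comm. Math. Phys.} 177 (1996), 727--754.

\bibitem{Wang} H. Wang. Quantitative universality for the largest eigenvalue of sample covariance matrices. arXiv:1912.05473, 2019.

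\end{thebibliography}

\end{document}
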